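\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\AF}{\mathbb A_F}
\newcommand{\Ov}{\mathcal O_v}
\newcommand{\aaa}{\mathbf a}
\newcommand{\xxx}{\mathbf x}
\newcommand{\yyy}{\mathbf y}
\newcommand{\zzz}{\mathbf z}
\newcommand{\dd}{\mathfrak d}
\newcommand{\PPa}{\mathscr P(\mathbf a)}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Nm}{Nm}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{mydef}[equation]{Definition}
\newtheorem*{theorem*}{Theorem}

\begin{document}
\title[Weighted projective stacks and Riemann sums]{Rational points of bounded height on weighted projective stacks via Riemann sums}
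\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darda determined the asymptotic number of rational points of bounded quasi-toric height on a weighted projective stack over a number field, and proved that these points are equidistributed. We give a short proof of his theorem, for all quasi-toric heights and with the same leading constant. It rests on an exact identity between a counting function and an average of adelic Riemann sums. No Fourier analysis, Tauberian theorem, class group or unit theorem is needed.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Notation}\label{notation}
We fix a number field $F$, with set of places $M_F$, absolute discriminant $\Delta$ and ring of adeles $\AF$. At a finite place $v$, we write $\Ov$, $\pi_v$ and $q_v$ for the valuation ring of $F_v$, a uniformizer and the order of the residue field. The Haar measure $dx$ on $F_v$ gives volume $1$ to $\Ov$ if $v$ is finite, is the Lebesgue measure if $v$ is real, and is twice the Lebesgue measure if $v$ is complex. Multiplication by $t$ scales it by $|t|_v$. We put $\lambda_v=(1-q_v^{-1})^{-1}$ for finite $v$ and $\lambda_v=1$ for infinite $v$. We endow $F_v^\times$ with the measure $d^\times t=\lambda_v\,dt/|t|_v$, for which $\Ov^\times$ has volume $1$. Adeles and ideles carry the product measures. The norm of an idele is $|t|=\prod_v|t_v|_v$, and $\AF^1$ is the group of ideles of norm $1$.

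Besides the product formula, we use one fact about adeles: $F$ is a discrete subgroup of $\AF$, and $\AF/F$ is compact of volume $\Delta^{1/2}$ \cite[Chapter IV, \S2 and Chapter V, \S4]{Weil}.

Let $n\geq1$ and $\aaa\in\ZZ^n_{>0}$. We write $|\aaa|=a_1+\dots+a_n$ and $t\cdot\xxx=(t^{a_j}x_j)_j$.

\subsection{Manin--Peyre conjecture for weighted projective stacks}
The conjecture of Manin \cite{FMT} predicts the growth of the number of rational points of bounded height on a Fano variety, and Peyre \cite{Peyre} expressed the expected leading constant through an adelic volume. Darda \cite{Darda} proved a statement of this form for the stack $\PPa=(\mathbb A^n-\{0\})/\mathbb G_m$ given by the action above. Let us recall the methods available for this problem.

The first is harmonic analysis on the torus. Darda's proof combines the multiplicative Poisson formula, decay of local Fourier transforms, bounds for Hecke $L$-functions, the Tamagawa number of a stacky torus and a Tauberian theorem. It treats smooth heights first, and reaches the continuous ones by approximation. Darda and Yasuda \cite{DY} have since treated toric stacks; see also Bongiorno \cite{Bongiorno} for a torsor approach over $\mathbb Q$.

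The second is the method of Schanuel \cite{Schanuel}. It was adapted to the standard height on $\PPa$ by Deng \cite{Deng} and by Bruin and Najman \cite{BN}. It was extended to heights pulled back along morphisms by Bruin and Manterola Ayala \cite{BMA}, and to local conditions by Phillips \cite{Phillips}. One splits the count by ideal classes and performs a M\"obius inversion. One then builds a fundamental domain for the units from Dirichlet's theorem, shows that its boundary is Lipschitz parametrizable or that it is definable in an o-minimal structure, and computes its volume in terms of the regulator. The class number formula converts the result to Peyre's form.

The third, used for ordinary projective spaces, writes the height zeta function as an integral of a theta function and continues it by the additive Poisson formula, in the manner of Tate \cite{Tate}. See Maruyama \cite{Maruyama} and Herrero, Mart\'inez and Montero \cite{HMM}. A Tauberian theorem then gives the count.

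\subsection{Principal result}
We give a new proof of the following theorem \cite[\S\S1.4, 7.2, 7.3]{Darda}. The heights, the compact space $X=\prod_v[\PPa(F_v)]$, the measure $\omega_H$ and its mass $\tau_H$ are those of Darda, and are recalled in Section \ref{heights}.

\begin{theorem*}[Theorem \ref{main}, Corollary \ref{equi}]
Suppose that $|\aaa|\geq2$, and let $H$ be a quasi-toric height. Then
$$\#\{\xxx\in[\PPa(F)] : H(\xxx)\leq B\}\sim_{B\to\infty}\frac{\tau_H}{|\aaa|}B,$$
and the rational points, ordered by $H$, are equidistributed in $X$ for the measure $\omega_H/\tau_H$.
\end{theorem*}

The hypothesis only excludes $\mathscr P(1)$, which is a point. The local factors of $H$ need not be smooth.

\subsection{Overview of the article}
In Section \ref{riemann} we show that the Riemann sums of a function $\phi$ on $\AF^n$, taken over the lattices $t\cdot F^n$, converge to $\int\phi$ as soon as the norm of the idele $t$ tends to $0$. In Section \ref{counting} we choose $\phi$ so that the integral of these sums over the idele classes of a given norm counts exactly the pairs $(\xxx,\dd)$ with $H(\xxx)\Nm(\dd)^{|\aaa|}\leq B$. Here $\dd$ is an ideal prime to a finite set of places $S$. A change of variables shows that $\int\phi$ is a partial Euler product of Peyre's constant, up to an explicit factor. The remaining constant, the volume of $\AF^1/F^\times$, comes from applying the same identity to $\mathscr P(1)$. In Section \ref{conclusion} we let $S$ grow, which removes $\dd$.

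The closest earlier work is the third method, from which we take the unfolding of an integral over idele classes. What we change is the function being summed. Ours has a sharp cutoff, and yields the counting function in place of its Mellin transform. Dominated convergence can then replace both the Poisson formula and the Tauberian theorem, and none of the steps listed for the second method is needed.

The individual devices are classical. Functions with integral $1$ on every orbit come from \cite[Chapter VII, \S2]{Bourbaki}, and Darda uses them to compute local volumes. The pigeonhole step in Lemma \ref{sums} is the adelic lemma of Minkowski \cite[\S14]{Cassels}. Averaging a lattice point count over a group action is familiar from Bhargava \cite{Bhargava}. Finding the volume of an arithmetic quotient by counting lattice points is an old idea, for which see \cite{GG}.

\subsection{Remarks}
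Like Darda's theorem, ours has no error term. For special heights, the methods above give one, or give a meromorphic continuation of the height zeta function; we do not recover these refinements. The last chapter of \cite{Darda} proves a separate theorem, on $\mu_m$-torsors ordered by discriminant. That height is not quasi-toric, and we do not consider it.

\section{Quasi-toric heights and measures}\label{heights}
This section contains the definitions needed for the statement, following \cite[\S\S3.4, 4.2, 4.3]{Darda}. The case $|\aaa|=1$ is allowed unless we say otherwise.

\subsection{}
We begin with the heights. By Hilbert's Theorem 90, the set of isomorphism classes of points of $\PPa$ over a field $K$ is $[\PPa(K)]=(K^n-\{0\})/K^\times$. We denote a vector and its class by the same letter. The \emph{toric} function on $F_v^n-\{0\}$ is
\begin{equation}\label{toric}
f_v^\#(\xxx)=\min\big\{|t|_v^{-|\aaa|} : t\in F_v^\times,\ |t^{a_j}x_j|_v\leq1\text{ for all }j\big\}.
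\end{equation}
For infinite $v$, it equals $\max_j|x_j|_v^{|\aaa|/a_j}$. For finite $v$, it equals $q_v^{e|\aaa|}$ on the compact open set $\pi_v^{-e}\cdot\mathcal D_v$, where $e\in\ZZ$ and $\mathcal D_v=\Ov^n\setminus\pi_v\cdot\Ov^n$. In both cases $f_v^\#:F_v^n-\{0\}\to\RR_{>0}$ is continuous and proper, and takes the value $1$ on every orbit of $F_v^\times$.

\begin{mydef}
A quasi-toric family consists of continuous functions $f_v:F_v^n-\{0\}\to\RR_{>0}$, for $v\in M_F$, such that $f_v(t\cdot\xxx)=|t|_v^{|\aaa|}f_v(\xxx)$ for all $t\in F_v^\times$, and $f_v=f_v^\#$ for almost all $v$. The associated quasi-toric height is $H(\xxx)=\prod_vf_v(\xxx)$, for $\xxx\in[\PPa(F)]$.
\end{mydef}

Almost all factors are $1$, and the product formula shows that $H$ is well defined. We fix such a family.

\subsection{}
We turn to the local measures. Put $X_v=[\PPa(F_v)]$. The properties of $f_v^\#$ show that $F_v^\times$ acts properly on $F_v^n-\{0\}$, and that $X_v$ is compact and Hausdorff. The measure $f_v^{-1}d\xxx$ is $F_v^\times$-invariant, and Darda's measure $\omega_v$ on $X_v$ is its quotient by $dt/|t|_v$. Thus $\nu_v:=\lambda_v^{-1}\omega_v$ is characterized by
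\begin{equation}\label{quotient}
\int_{F_v^n-\{0\}}\psi f_v^{-1}\,d\xxx=\int_{X_v}\bigg(\int_{F_v^\times}\psi(t\cdot\xxx)\,d^\times t\bigg)d\nu_v(\xxx)
\end{equation}
for continuous $\psi$ with compact support.

Fix a continuous function $u:\RR_{>0}\to\RR_{\geq0}$, supported in $[2/3,3/2]$, with $u(1)=1$. The function
$$k_v(\xxx)=u(f_v^\#(\xxx))\Big/\int_{F_v^\times}u\big(|t|_v^{|\aaa|}\big)\,d^\times t$$
is continuous with compact support in $F_v^n-\{0\}$. Since every orbit contains a point at which $f_v^\#=1$, we have
\begin{equation}\label{cutoff}
\int_{F_v^\times}k_v(t\cdot\xxx)\,d^\times t=1\qquad\text{for all }\xxx\in F_v^n-\{0\}.
\end{equation}
Taking for $\psi$ the product of $k_v$ with a continuous function on $X_v$, we see that
\begin{equation}\label{image}
\nu_v\text{ is the image of }k_vf_v^{-1}d\xxx\text{ under }F_v^n-\{0\}\to X_v.
\end{equation}
If $v$ is finite, then $k_v$ is the characteristic function of $\mathcal D_v$. If moreover $f_v=f_v^\#$, it follows that
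\begin{equation}\label{mass}
\nu_v(X_v)=\vol(\mathcal D_v)=1-q_v^{-|\aaa|}.
\end{equation}

\subsection{}
Let $X=\prod_vX_v$, and let $i:[\PPa(F)]\to X$ be the diagonal map. We put
$$m_0=\#\mu_{\gcd(\aaa)}(F),\qquad c=m_0\,\Delta^{-(n-1)/2}\Res(\zeta_F,1).$$

\begin{mydef}
For $|\aaa|\geq2$, we set $\omega_H=c\bigotimes_v\nu_v$ and $\tau_H=\omega_H(X)$.
\end{mydef}

By \eqref{mass}, the product converges and $\tau_H>0$.

\section{Riemann sums}\label{riemann}
\subsection{}
This paragraph contains the only lattice point estimate of the proof. We call a Borel function $\phi:\AF^n\to\RR_{\geq0}$ \emph{Riemann integrable} if it is bounded, vanishes outside a compact set and is continuous at almost every point. For an idele $t$, we put
$$\theta_\phi(t)=\sum_{\xxx\in F^n-\{0\}}\phi(t\cdot\xxx).$$

\begin{lem}\label{sums}
Let $\phi$ be Riemann integrable. For every sequence of ideles $(t_\ell)$ with $|t_\ell|\to0$, we have
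$$|t_\ell|^{|\aaa|}\,\theta_\phi(t_\ell)\longrightarrow\Delta^{-n/2}\int_{\AF^n}\phi.$$
\end{lem}

\begin{proof}
Let $V$ be a compact neighbourhood of $0$ in $\AF$. If $|t|<\Delta^{-1/2}\vol(V)$, then $t^{-1}V$ has larger volume than $\AF/F$. Two of its points then differ by some $\gamma\in F^\times$, so that $\gamma t$ is a difference of two points of $V$. Now $V$ is arbitrarily small, and neither $|t|$ nor $\theta_\phi(t)$ changes when $t$ is replaced by $\gamma t$. We may therefore assume that $t_\ell\to0$ in the topological ring $\AF$.

Let $Q$ be a relatively compact Borel fundamental domain for $F^n$ in $\AF^n$. The cells $t_\ell\cdot\xxx+t_\ell\cdot Q$, for $\xxx\in F^n$, partition $\AF^n$, and each has volume $|t_\ell|^{|\aaa|}\Delta^{n/2}$. Let $\phi_\ell$ be the function equal to $\phi(t_\ell\cdot\xxx)$ on the cell of $\xxx$. Then
$$\int\phi_\ell=|t_\ell|^{|\aaa|}\Delta^{n/2}\big(\theta_\phi(t_\ell)+\phi(0)\big).$$
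As the weights are positive and $\overline Q$ is compact, any given neighbourhood of $0$ contains $t_\ell\cdot Q$ for large $\ell$. Hence $\phi_\ell\to\phi$ at every point where $\phi$ is continuous. For the same reason, the uniformly bounded functions $\phi_\ell$ vanish outside a fixed compact set. By dominated convergence, $\int\phi_\ell\to\int\phi$.
\end{proof}

\section{Analysis of the counting function}\label{counting}
In this section, $S$ is a finite set of places containing the infinite places and those at which $f_v\neq f_v^\#$. We denote by $I_S$ the set of non-zero integral ideals of $F$ prime to $S$, and we put $\nu_S=\bigotimes_{v\in S}\nu_v$. Let $g:X\to[0,1]$ be a continuous function which depends only on the coordinates in $S$. We study
$$N_g(B)=\sum_{\substack{\xxx\in[\PPa(F)]\\H(\xxx)\leq B}}g(i(\xxx)),$$
which is not yet known to be finite.

\subsection{}\label{test}
We first construct the function to which Lemma \ref{sums} will be applied. Fix an infinite place $w$. For $r>0$, let $\rho(r)$ be the idele with component $r^{1/[F_w:\RR]}$ at $w$ and $1$ elsewhere, so that $|\rho(r)|=r$. We normalize the Haar measure $d^1t$ on $\AF^1$ so that the isomorphism $(t,r)\mapsto\rho(r)t$ from $\AF^1\times\RR_{>0}$ to $\AF^\times$ takes $d^1t\,dr/r$ to $d^\times t$.

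The ideles act on $Y_S=\prod_{v\in S}(F_v^n-\{0\})$ through their components in $S$. On $Y_S$ we have the functions $g$, $f_S=\prod_{v\in S}f_v$ and $k_S=\prod_{v\in S}k_v$, as well as
$$k(\yyy)=\int_0^\infty k_S(\rho(r)\cdot\yyy)\,\frac{dr}r,\qquad m(\yyy)=\#\{\gamma\in F^\times:\gamma\cdot\yyy=\yyy\}.$$
The function $k$ is invariant under every $\rho(r)$, while $g$ and $m$ are invariant under all ideles. The number $m(\yyy)$ depends only on which coordinates of $\yyy$ vanish. It is at most $\max_ja_j$, and it equals $m_0$ if no coordinate vanishes. For $\yyy\in\AF^n$, we write $\yyy_S=(\yyy_v)_{v\in S}$ and define
$$\phi(\yyy)=\begin{cases}
(mgk)(\yyy_S)&\text{if }\yyy_S\in Y_S,\ f_S(\yyy_S)\leq1\text{ and }\yyy_v\in\Ov^n\text{ for all }v\notin S,\\
0&\text{otherwise.}
\end{cases}$$

\begin{lem}\label{volume}
The function $\phi$ is Riemann integrable, and
$$\int_{\AF^n}\phi=\frac{m_0}{|\aaa|}\int g\,d\nu_S.$$
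\end{lem}

\begin{proof}
The group $\prod_{v\notin S}\Ov^n$ is compact, open and of volume $1$, so only the places in $S$ matter. Choose $0<\alpha<\beta$ with $\alpha\leq f_S\leq\beta$ on the compact set $\supp(k_S)$. The integrand defining $k(\yyy)$ vanishes unless $\alpha\leq r^{|\aaa|}f_S(\yyy)\leq\beta$. Hence $k$ is continuous, and is bounded by $\log(\beta/\alpha)\sup k_S$. If $k(\yyy)\neq0$ and $f_S(\yyy)\leq1$, then $\yyy\in\rho(1/r)\cdot\supp(k_S)$ for some $r\geq\alpha^{1/|\aaa|}$. This confines $\yyy$ to a bounded subset of $\prod_{v\in S}F_v^n$.

The function $\phi$ is continuous away from the coordinate hyperplanes and the set $\{f_S=1\}$. This set is negligible: otherwise its images under the $\rho(r)$ would be uncountably many disjoint sets of positive measure in a $\sigma$-finite space. Thus $\phi$ is Riemann integrable.

We have $m=m_0$ almost everywhere. The substitution $\zzz=\rho(r)\cdot\yyy$, for which $d\zzz=r^{|\aaa|}d\yyy$ and $f_S(\zzz)=r^{|\aaa|}f_S(\yyy)$, gives
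$$\int\phi=m_0\int_{Y_S}g(\zzz)k_S(\zzz)\int_{r^{|\aaa|}\geq f_S(\zzz)}r^{-|\aaa|}\,\frac{dr}r\,d\zzz=\frac{m_0}{|\aaa|}\int_{Y_S}g\,k_Sf_S^{-1}\,d\zzz.$$
We conclude by \eqref{image}.
\end{proof}

\subsection{}
We now prove the identity on which the argument rests. All terms are non-negative, so sums and integrals may be interchanged freely.

\begin{prop}\label{identity}
Let $B>0$ and $b=\rho(B^{-1/|\aaa|})$. Then
$$\int_{\AF^1/F^\times}\theta_\phi(bt)\,d^1t=\sum_{\dd\in I_S}N_g\big(B\Nm(\dd)^{-|\aaa|}\big).$$
\end{prop}

\begin{proof}
We split $F^n-\{0\}$ into orbits of $F^\times$. The stabilizer of $\xxx$ has order $m(\xxx)$, so the left hand side equals
\begin{equation}\label{unfold}
\sum_{\xxx\in[\PPa(F)]}\frac1{m(\xxx)}\int_{\AF^1}\phi(bt\cdot\xxx)\,d^1t.
\end{equation}
Fix $\xxx\in F^n-\{0\}$. For an idele $t$, write $t^S=(t_v)_{v\notin S}$ and $|t^S|=\prod_{v\notin S}|t_v|_v$. If $|t|=1$, then $f_S(bt\cdot\xxx)=B^{-1}|t^S|^{-|\aaa|}f_S(\xxx)$. The conditions in the definition of $\phi(bt\cdot\xxx)$ therefore involve $t^S$ alone. They say that it belongs to
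$$T=\big\{t^S:\ |t^S|^{-|\aaa|}f_S(\xxx)\leq B\text{ and }t_v\cdot\xxx\in\Ov^n\text{ for all }v\notin S\big\}.$$
Since $(\rho(r)t)^S=t^S$, we obtain
\begin{align*}
\frac1{m(\xxx)}\int_{\AF^1}\phi(bt\cdot\xxx)\,d^1t
&=g(i(\xxx))\int_{\AF^1}\int_0^\infty k_S(\rho(r)t\cdot\xxx)\,\mathbf 1_T(t^S)\,\frac{dr}r\,d^1t\\
&=g(i(\xxx))\int_{\AF^\times}k_S(t\cdot\xxx)\,\mathbf 1_T(t^S)\,d^\times t\\
&=g(i(\xxx))\vol(T),
\end{align*}
where the last step is \eqref{cutoff} at the places of $S$.

The set $T$ is a union of cosets of $\prod_{v\notin S}\Ov^\times$, each of volume $1$. By \eqref{toric}, for $v\notin S$ we have $t_v\cdot\xxx\in\Ov^n$ if and only if $|t_v|_v^{-|\aaa|}=f_v(\xxx)\,q_v^{e_v|\aaa|}$ for an integer $e_v\geq0$. Almost all $e_v$ are $0$. Let $\dd\in I_S$ be the ideal with exponents $e_v$. Then $|t^S|^{-|\aaa|}f_S(\xxx)=H(\xxx)\Nm(\dd)^{|\aaa|}$, and each $\dd$ comes from exactly one coset. Hence
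$$\vol(T)=\#\{\dd\in I_S:H(\xxx)\Nm(\dd)^{|\aaa|}\leq B\}.$$
Inserting this in \eqref{unfold} gives the result.
\end{proof}

\subsection{}
We let $B$ tend to infinity in the identity.

\begin{prop}\label{limit}
We have
$$\lim_{B\to\infty}\frac1B\sum_{\dd\in I_S}N_g\big(B\Nm(\dd)^{-|\aaa|}\big)=\frac c{|\aaa|}\int g\,d\nu_S.$$
\end{prop}

\begin{proof}
Let $\kappa$ be the volume of $\AF^1/F^\times$. For $t\in\AF^1$ we have $|bt|^{|\aaa|}=1/B$. Lemmas \ref{sums} and \ref{volume} show that
\begin{equation}\label{uniform}
\frac{\theta_\phi(bt)}B\longrightarrow L:=\frac{m_0\Delta^{-n/2}}{|\aaa|}\int g\,d\nu_S\qquad(B\to\infty).
\end{equation}
The convergence is uniform in $t\in\AF^1$, because the sequence in Lemma \ref{sums} is arbitrary. If $\kappa$ is finite, the limit in the statement is therefore $\kappa L$, by Proposition \ref{identity}. It remains to see that $\kappa=\Delta^{1/2}\Res(\zeta_F,1)$.

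This is classical, but it also follows from what we have just done. Take $n=1$, $a_1=1$, $f_v=|\cdot|_v$ and $g=1$, and let $S$ be the set of infinite places. Then $L=\Delta^{-1/2}$, by \eqref{cutoff} and \eqref{image}. There is a single rational point, of height $1$. So the integral in Proposition \ref{identity} equals the number $J(B)$ of non-zero integral ideals of norm at most $B$, which is finite. For large $B$, the integrand is everywhere at least $BL/2$ by \eqref{uniform}. Thus $\kappa$ is finite, and $J(B)/B\to\kappa\Delta^{-1/2}$. From $\zeta_F(s)=s\int_1^\infty J(B)B^{-s-1}dB$, we get $(s-1)\zeta_F(s)\to\kappa\Delta^{-1/2}$ as $s\to1^+$, as required.
\end{proof}

\section{Equidistribution of rational points}\label{conclusion}
From now on we suppose that $|\aaa|\geq2$.

\subsection{}
We remove the terms with $\dd\neq(1)$ from Proposition \ref{limit} by enlarging $S$.

\begin{thm}\label{main}
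Let $H$ be a quasi-toric height. For every $B>0$, only finitely many points of $[\PPa(F)]$ have height at most $B$. For every continuous function $g:X\to\CC$,
$$\lim_{B\to\infty}\frac1B\sum_{\substack{\xxx\in[\PPa(F)]\\H(\xxx)\leq B}}g(i(\xxx))=\frac1{|\aaa|}\int_Xg\,d\omega_H.$$
In particular, $\#\{\xxx\in[\PPa(F)]:H(\xxx)\leq B\}\sim\tau_HB/|\aaa|$.
\end{thm}

\begin{proof}
Take $g=1$ in Proposition \ref{limit} and keep only the term $\dd=(1)$. We find that $N_1(B)$ is finite, and is $O(B)$ as $B\to\infty$. Since heights are positive, finiteness implies that $N_1(B)=0$ for small $B$. Hence there is a constant $C$ such that $N_1(B)\leq CB$ for all $B>0$.

Suppose first that $g$ takes values in $[0,1]$ and depends on finitely many coordinates. For all sufficiently large $S$, and all $B>0$, we have
$$0\leq\frac1B\sum_{\dd\in I_S}N_g\big(B\Nm(\dd)^{-|\aaa|}\big)-\frac{N_g(B)}B\leq C\varepsilon_S,\qquad\varepsilon_S:=\sum_{\substack{\dd\in I_S\\\dd\neq(1)}}\Nm(\dd)^{-|\aaa|},$$
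and Proposition \ref{limit} gives
$$\limsup_{B\to\infty}\bigg|\frac{N_g(B)}B-\frac c{|\aaa|}\int g\,d\nu_S\bigg|\leq C\varepsilon_S.$$
Let $S$ increase to $M_F$. Then $\varepsilon_S\to0$, since the series $\zeta_F(|\aaa|)$ converges, and $c\int g\,d\nu_S\to\int g\,d\omega_H$ by the definition of $\omega_H$. This proves the formula for $g$.

By the Stone--Weierstrass theorem, linear combinations of such functions are uniformly dense in the continuous functions on $X$. The bound $N_1(B)\leq CB$ lets us pass to uniform limits.
\end{proof}

\subsection{}
We end with the formulation in terms of subsets of $X$. The map $i$ need not be injective, and \cite{Darda} states equidistribution both for the rational points and for their images. We obtain both versions.

\begin{cor}\label{equi}
Let $W\subset X$ be a Borel set with $\omega_H(\partial W)=0$. Then
$$\lim_{B\to\infty}\frac{\#\{\xxx\in[\PPa(F)]:i(\xxx)\in W,\ H(\xxx)\leq B\}}{\#\{\xxx\in[\PPa(F)]:H(\xxx)\leq B\}}=\frac{\omega_H(W)}{\tau_H}.$$
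The same holds if points with the same image under $i$ are counted only once.
\end{cor}

\begin{proof}
By the regularity of $\omega_H$ and Urysohn's lemma, there are continuous functions $g_-\leq\mathbf 1_W\leq g_+$ with $\int(g_+-g_-)\,d\omega_H$ arbitrarily small. Applying Theorem \ref{main} to them proves the first claim.

For the second, note that $H(\xxx)$ depends only on $i(\xxx)$. Indeed, if $\xxx'=t_v\cdot\xxx$ for every $v$, and $x_j\neq0$, then $t_v^{a_j}=x_j'/x_j$, so $\prod_v|t_v|_v=1$. The points with a zero coordinate map into the subset of $X$ where a coordinate vanishes at $w$. This subset is closed, and is negligible by \eqref{image}, so these points contribute $o(B)$ by the first claim. The other points form a group under coordinatewise multiplication, on which $i$ is a homomorphism. Its kernel has constant height, hence is finite. Counting images therefore divides both numerator and denominator by the order of this kernel, up to $o(B)$.
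\end{proof}

\end{document}
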